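\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Two interacting spins in noncollinear fields.\\ Classification of the reductions to one spin.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation for two spins with an isotropic exchange interaction $J$ is known to reduce to the equation for one spin when the external fields are equal or parallel. We find all real-analytic fields for which a reduction exists for every constant $J$. They form two infinite series, whose lowest members are the parallel and the equal fields. The first series gives infinitely many new noncollinear families, each containing an arbitrary function of time. The second consists of finite-gap fields. For any other pair of analytic fields and all but countably many $J$, the equation cannot be solved by any finite combination of one-spin problems, quadratures and algebraic operations. When the fields and the interaction are polynomials in time, we obtain a complete explicit list with no exceptional values. It contains exactly one new family, which we solve. As an application, we find exact transition probabilities for a two-spin Rabi problem with a time-dependent detuning.
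\end{abstract}

\section{Introduction}

\subsection{Overview}

Systems with two and four levels are the basic models of magnetic resonance and of quantum computation. A spin one-half represents a qubit, and two spins coupled by exchange realize a two-qubit gate. For one spin in a time-dependent field, many exact solutions are available, beginning with those of Zener and Rabi \cite{Zener,Rabi}; a large collection is given in \cite{Spin}. It is therefore useful to know when the two-spin problem can be expressed through the one-spin problem.

Bagrov, Baldiotti, Gitman and Levin \cite{BBGL} found such a reduction for equal fields and for fields with a common fixed direction. They also treated fields that are constant in a rotating frame. Later reductions, including those for anisotropic exchange, use fields along one axis \cite{BBGL2,GMN,GVM} or a field common to all spins \cite{GL}. The Lie-algebraic methods of \cite{Rau,Gung} apply once the Hamiltonian is known to lie in a suitable subalgebra of $su(4)$. To our knowledge, it has not been determined which pairs of fields admit a reduction.

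The closest converse results concern second-order spectral problems. There, solvability by quadratures is tied to finite-gap potentials, an idea that goes back to Drach \cite{Brezhnev,MRZ}. For a class of decaying potentials, Yagasaki \cite{Yagasaki} proved that the Zakharov--Shabat system is solvable by quadratures exactly when it is reflectionless. Our question is wider, since every second-order equation counts as solved, and we assume neither decay nor periodicity.

In the present article we answer this question. In sec.~2, we write the two-spin equation as a spectral problem in $J$ and state the classification (Theorem~\ref{main}). In sec.~3, we construct all the fields that occur in it and reduce the corresponding equations. The simplest new family is solved in closed form. The higher ones are given by explicit finite systems of ordinary differential equations. In sec.~4, we prove that there are no other cases, apart from countably many values of $J$ for each pair of fields. In sec.~5, we let $J$ depend on time and treat polynomial fields, for which no values need be excluded (Theorem~\ref{poly}). In sec.~6, we apply the results to the Rabi problem.

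\subsection{Spin equation and the meaning of a reduction}

The spin equation with the external field $\mathbf K(t)$ is
\begin{equation}
i\dot\psi=(\boldsymbol\sigma\cdot\mathbf K)\,\psi ,\qquad \psi\in\C^2 .\label{spin}
\end{equation}
With complex $\mathbf K$ it is the general traceless system of second order. Integrals and exponentials of integrals are special cases of its solutions.

Consider a linear system with real-analytic coefficients on an interval. A \emph{base field} $\K$ is a differential field that contains these coefficients and is generated over $\C$ by at most countably many functions meromorphic near the interval. Its elements are the functions regarded as known. Following Singer \cite{Singer}, we say that the system \emph{reduces to spin equations} over $\K$ if all its solutions lie in a field obtained from $\K$ in finitely many steps, without new constants. Each step adjoins either an algebraic element, or the solutions of an equation (\ref{spin}) whose field $\mathbf K$ has already been constructed. This allows time-dependent changes of basis, products of one-spin solutions, and the use of one solution as a coefficient in the next equation.

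We use three standard facts about the differential Galois group of a linear system over a field of characteristic zero with algebraically closed constants \cite{PS,Katz,Singer}.
\begin{description}
\item[(G1)] Invariant subspaces of the group correspond to subsystems defined over the field. A tensor built from solutions is fixed by the group if and only if its components lie in the field. It is fixed by the identity component if and only if they are algebraic over the field.
\item[(G2)] Enlarging the field replaces the group by a closed subgroup, after extension of scalars to the new constants. Enlarging only the constants does not change the group.
\item[(G3)] If the system reduces to spin equations, all composition factors of the Lie algebra of the group have dimension at most $3$. Indeed, each step replaces the group by a subgroup of finite index or by a normal subgroup of codimension at most $3$, and the last group is trivial.
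\end{description}

\section{Two-spin equation as a spectral problem}

\subsection{Singlet--triplet form}

Put $\brho=\boldsymbol\sigma\otimes I$ and $\bS=I\otimes\boldsymbol\sigma$. In the notation of \cite{BBGL}, the two-spin equation with real $\bG(t)$, $\bF(t)$ and $J$ is
\begin{equation}
i\dot\Psi=\hat H\Psi,\qquad \hat H=\brho\cdot\bG+\bS\cdot\bF+\frac J2\,\bS\cdot\brho .\label{two}
\end{equation}
Let $|0\rangle$ be the singlet, $P=|0\rangle\langle0|$, and $|j\rangle=\rho_j|0\rangle=-\Sigma_j|0\rangle$ for $j=1,2,3$. Then $\bS\cdot\brho=1-4P$ and
\[
\tfrac12(\rho_j-\Sigma_j)=|j\rangle\langle0|+|0\rangle\langle j|,\qquad
\tfrac12(\rho_j+\Sigma_j)|k\rangle=i\varepsilon_{jkl}|l\rangle .
\]
For constant $J$, set
\[
\Psi=e^{-iJt/2}\Big(s|0\rangle-i\sum_ju_j|j\rangle\Big),\qquad
\bd=\bG-\bF,\quad \bm=\bG+\bF,\quad z=2iJ .
\]
Equation (\ref{two}) becomes
\begin{equation}
\dot s=zs-\bd\cdot\bu,\qquad \dot\bu=\bd\,s+\bm\times\bu .\label{su}
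\end{equation}
In terms of $X=(s,\bu)$, with components numbered $0,\dots,3$, this reads
\begin{equation}
\dot X=AX,\qquad A=zP+\Omega,\qquad
\Omega=\begin{pmatrix}0&-\bd^T\\ \bd&\bm\times\end{pmatrix}.\label{sys}
\end{equation}
The matrix $\Omega$ is real and antisymmetric. It represents $-i(\brho\cdot\bG+\bS\cdot\bF)$. For real $J$ the evolution is unitary.

\subsection{Invariants and the two types of fields}

An \emph{invariant} \cite{LR} is a matrix $M(z,t)$ such that
\begin{equation}
\dot M=[A,M].\label{lax}
\end{equation}
Its eigenvalues do not depend on $t$. We shall use the following properties.
\begin{enumerate}
\item Since $A(-z)^T=-A(z)$, the matrix $M^*(z)=M(-z)^T$ is an invariant together with $M$. So is $\bar M$, obtained by conjugating the coefficients of the powers of $z$.
\item A polynomial
\[
M=M_0z^n+M_1z^{n-1}+\dots+M_n,\qquad M_0\neq0,
\]
is called \emph{admissible} if the $M_k$ are real and $M_k^T=(-1)^kM_k$, that is, if $\bar M=M=(-1)^nM^*$. It is then a normal matrix for imaginary $z$. If it is an invariant, its norm for imaginary $z$ is conserved, so all $M_k(t)$ are bounded.
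\item Passing to a rotating frame, $\bu=O(t)\bu'$ with $O(t)\in SO(3)$, preserves the form of (\ref{sys}) and the admissibility of invariants. For the rotation about $\be_3$ by the angle $\omega t$, the new fields are $O^{-1}\bG-\frac\omega2\be_3$ and $O^{-1}\bF-\frac\omega2\be_3$.
\end{enumerate}

We say that the pair $\bG,\bF$ is
\begin{itemize}
\item of \emph{type} I$_n$ if there is an admissible invariant of degree $n$ with $\operatorname{tr}M=0$ and with scalar square, $M^2=\Delta(z)$;
\item of \emph{type} II$_n$ if there is an admissible invariant of degree $n$ with $M_0=P$.
\end{itemize}
Parallel fields are of type I$_0$, with
\[
M=D=\operatorname{diag}(1,-1,-1,1)=-\rho_3\Sigma_3
\]
when they are directed along $\be_3$. Equal fields are of type II$_0$. Constant fields are of type II$_1$, with $M=A$, and hence so are the Rabi fields of \cite{BBGL}.

\begin{theorem}\label{main}
Let $\bG$ and $\bF$ be real-analytic on an interval.

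(a) If the pair is of type I$_n$ or II$_n$ for some $n$, the two-spin equation reduces to spin equations for every real constant $J$, over a base field that does not depend on $J$.

(b) Otherwise, fix any base field. For all real $J$ outside a countable set, the Lie algebra of the differential Galois group contains $sl(3,\C)$, and the two-spin equation does not reduce to spin equations.
\end{theorem}

The countable set cannot be omitted in this generality, because the solutions for any one value of $J$ may be included in the base field.

\section{Exact solutions in noncollinear fields}

\subsection{Crossed fields}\label{crossed}

Let $f(t)$ be arbitrary, and let
\begin{equation}
\bG=(a,0,f(t)),\qquad \bF=(-a,0,0),\qquad J=\mu\cos\theta,\quad 2a=\mu\sin\theta ,\label{cross}
\end{equation}
where $\theta$ is constant. Any constants $a$ and $J$ can be written in this way, with $\mu=\sqrt{J^2+4a^2}$. We may also let $\mu$ depend on time. Define
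\[
Q=\rho_3\Sigma_3\cos\theta-\Sigma_1\sin\theta,\qquad
\boldsymbol\tau=(\rho_1\Sigma_1,\ \rho_2\Sigma_1,\ \rho_3).
\]
Then $Q^2=1$, $\operatorname{tr}Q=0$, and the $\tau_j$ obey the Pauli algebra and commute with $Q$. From $\rho_1\Sigma_1\rho_3\Sigma_3=-\rho_2\Sigma_2$ we get $-\tau_1\mu Q=J\rho_2\Sigma_2+2a\rho_1$. Therefore
\begin{equation}
\hat H=\frac\mu2\,Q+\frac{J-\mu Q}{2}\,\tau_1+f(t)\,\tau_3 .\label{split}
\end{equation}
Thus $Q$ is conserved. On its eigenspaces $Q=\pm1$ we obtain, up to a phase, the spin equations with the fields
\begin{equation}
\mathbf K_\pm=(\epsilon_\pm,0,f(t)),\qquad \epsilon_\pm=\tfrac12(J\mp\mu).\label{Kpm}
\end{equation}
Let $\hat u_\pm(t)$ be their evolution operators, written with $\boldsymbol\tau$ in place of $\boldsymbol\sigma$. The evolution operator of the two spins is
\begin{equation}
R_t=\sum_\pm\frac{1\pm Q}{2}\exp\Big(\mp\frac i2\int_0^t\mu\,dt'\Big)\,\hat u_\pm(t).\label{R}
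\end{equation}
Every $f$ for which the spin equation in the field $(\epsilon,0,f)$ is solved for all $\epsilon$ therefore gives an exact solution in noncollinear fields, for all constant $a$ and $J$. Unlike the symmetries used in \cite{BBGL,GMN}, the conserved operator depends on $J$. The corresponding invariant is $M=-2i\mu Q=zD+4ia\Sigma_1$, of type I$_1$, with $\Delta=z^2-16a^2$.

\subsection{Construction of both series}

For $n\geq1$, write $c_j=(M_1)_{j0}$ and consider the equations
\begin{equation}
\dot M_k=[\Omega,M_k]+[P,M_{k+1}],\qquad k=1,\dots,n,\quad M_{n+1}=0 .\label{ode}
\end{equation}
They become a closed system with quadratic right-hand sides under either of the prescriptions
\begin{align}
&M_0=D,\qquad \bG=\big(\tfrac14c_1,\tfrac14c_2,g(t)\big),\quad \bF=\big(-\tfrac14c_1,-\tfrac14c_2,f(t)\big),\label{I}\\
&M_0=P,\qquad \bd=(c_1,c_2,c_3),\quad \bm=\bm(t).\label{II}
\end{align}
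Here $g$, $f$ and $\bm$ are arbitrary analytic functions.

\begin{proposition}\label{constr}
Take an admissible initial value of $M$, with scalar square in the case (\ref{I}). The solution of (\ref{ode}) exists on the whole interval, and the resulting fields are of type I$_n$ or II$_n$, respectively. Up to a rotating frame, every pair of type I$_n$ or II$_n$ with $n\ge1$ is obtained in this way. The pairs with $n=0$ are, up to a rotating frame, the parallel and the equal fields.
\end{proposition}

\begin{proof}
Equation (\ref{lax}) consists of (\ref{ode}) and the two conditions
\begin{equation}
[P,M_0]=0,\qquad \dot M_0=[\Omega,M_0]+[P,M_1].\label{top}
\end{equation}
Equations (\ref{ode}) preserve admissibility. For $M_0=P$, conditions (\ref{top}) say exactly that $d_j=c_j$. This settles type II, apart from global existence.

Consider a pair of type I. The matrix $M_0$ is real, symmetric and traceless, commutes with $P$, and has a constant scalar square. After multiplication by a constant, it equals $\operatorname{diag}(1,2\be\be^T-1)$ with a unit vector $\be(t)$. In a frame where $\be=\be_3$, we have $M_0=D$. The matrix $Z=[\Omega,D]+[P,M_1]$ is symmetric, and its only possibly nonzero entries are
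\[
Z_{j0}=2d_j-c_j\ \ (j=1,2),\qquad Z_{13}=2m_2,\quad Z_{23}=-2m_1,\qquad Z_{30}=-c_3
\]
and their transposes. Hence $Z=0$ forces (\ref{I}). For $n=0$ it forces parallel fields.

Conversely, take a local solution of (\ref{ode}) and (\ref{I}). Then $\dot M=[A,M]-z^nZ$, where $Z$ is proportional to $c_3$. Put $\Delta=M(z,t_0)^2$ and $N=M^2-\Delta$, so that
\[
\dot N=[A,N]-z^n(ZM+MZ).
\]
The entry $N_{30}$ contains $z^{2n-1}$ with the coefficient $2c_3$. The coefficients of $N$ therefore satisfy a homogeneous linear system with zero initial data. Thus $N=0$ and $Z=0$. The eigenvalues of $M$ are $\pm\sqrt\Delta$, and both are double because $M_0=D$. So $\operatorname{tr}M=0$.

In both cases $M$ is an admissible invariant. It is bounded, and the solution is global.
\end{proof}

Initial values for (\ref{I}) exist for every $n$. Choose distinct positive numbers $r_1,\dots,r_n$ and write $\prod(z-r_j)=\alpha(z)+\beta(z)$, where $\alpha$ collects the powers $z^n,z^{n-2},\dots$. The matrix of $-i\Sigma_1$ is real and antisymmetric and anticommutes with $D$. We may therefore take
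\begin{equation}
M(z,t_0)=\alpha D-i\beta\,\Sigma_1,\qquad \Delta=\alpha^2-\beta^2=\prod_{j=1}^n(z^2-r_j^2).\label{init}
\end{equation}
The curve $y^2=\Delta(z)$ has genus $n-1$. In sec.~\ref{distinct} we show that each $n$ gives new fields.

System (\ref{ode}), (\ref{II}) is of a known kind. It gives stationary solutions of the vector modified KdV hierarchy, that is, finite-gap potentials and their soliton limits; see \cite{EEI,AP}. The series (\ref{I}), with its double eigenvalues and its free function $g-f$, is an analogue of the rank-two commuting operators of Krichever and Novikov \cite{KN}.

\subsection{Reduction to spin equations}

We prove Theorem~\ref{main}(a). Include the coefficients of $M$ in the base field. For generic $z$, the multiplicities of the eigenvalues of $M$ are $(2,2)$ for type I. For type II they are $(1,1,1,1)$, $(1,1,2)$ or $(1,3)$, since $M_0=P$ has a simple eigenvalue.

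The spectral projectors are polynomials in $M$ whose coefficients are algebraic in $z$ and independent of $t$. They are invariants. On the imaginary axis they are orthogonal, hence bounded. Their Puiseux expansions show that they have one-sided limits at every imaginary $z$, with entries in the base field. So for every real $J$ the system splits into blocks of the listed sizes.

Let the columns of $T(t)$ be an orthonormal basis of one block. Then $X=T\psi$ gives
\[
\dot\psi=T^\dagger(AT-\dot T)\psi .
\]
This is a quadrature for a block of size one, and a spin equation, up to a phase, for a block of size two.

The case $(1,3)$ remains. Here both eigenvalues are rational in $z$. So is the projector $E$ onto the simple one, and $E=P+O(1/z)$. Let $\Phi(z,t)$ be the fundamental matrix of (\ref{sys}) with $\Phi(z,t_0)=1$; it is entire in $z$. Put
\[
Y(z,t)=\Phi(z,t)\big(1-E(z,t_0)\big).
\]
Since $EY=0$, the columns of $Y$ satisfy $|s|\le C|\bu|/|z|$ for large $|z|$, uniformly on compact time intervals. The second equation in (\ref{su}) then shows that $Y$ is bounded as $z\to\infty$. Hence $Y$ is rational in $z$, with fixed poles. None of them is imaginary, by unitarity.

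The three-dimensional block is thus solved for all real $J$ by finitely many functions of $t$ that do not depend on $J$. Expansion in $1/z$ expresses these functions, by quadratures, through the solutions of $\dot\bu=\bm\times\bu$. The latter is the spin equation with the field $\bm/2$ in vector form. This proves part (a).

\section{Time-independent interaction: completeness of the two series}

We now prove Theorem~\ref{main}(b). The idea is that at large $J$ only the singlet oscillates rapidly. This puts a projector of rank one into the Lie algebra of the Galois group, and few Lie algebras contain such an element.

\subsection{Choice of the field}

Fix a base field $\K$. Its generators, together with their derivatives and complex conjugates, generate a countable field over $\mathbb Q(i)$. Choose a real $t_0$ that is neither a zero nor a pole of any nonzero element of this field. Every irreducible polynomial over it then splits among the germs of analytic functions at $t_0$.

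Let $\K_0$ be its algebraic closure in these germs. This is a countable differential field, stable under conjugation. Its field of constants $C_0\subset\C$ is countable and algebraically closed.

\emph{Take any real $J\notin C_0$.} A differential field is linearly disjoint from any larger field of constants over its own constants. So $z=2iJ$ is transcendental over $\K_0$ and may be treated as an indeterminate. Let $k\subset\C$ be the algebraic closure of $C_0(z)$. Let $\g$ be the Lie algebra of the Galois group of (\ref{sys}) over $\K_1=k\K_0$. By (G2), $\g\otimes_k\C$ is contained in the Lie algebra of the group over $\K$.

The field $\K_1$ is stable under complex conjugation, and $A^\dagger=-A$. The orthogonal complement of a subsystem is therefore a complementary subsystem over $\K_1$. By (G1), the Galois group acts completely reducibly on the space $V$ of solutions, and so does $\g$.

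Call an invariant \emph{algebraic} if its entries are algebraic over $\K_0(z)$. By (G1), the algebraic invariants form the commutant of $\g$ in $\operatorname{End}V$.

\begin{lemma}\label{descent}
The entries of an algebraic invariant $M$ lie in $\K_1$. If they lie in $\K_0(z)$, their finite poles in $z$ belong to $C_0$.
\end{lemma}

\begin{proof}
Let $\zeta\in\K_0$ with $\dot\zeta\ne0$. Expand any branch of $M$ in a Puiseux series $\sum M^{(\nu)}(z-\zeta)^\nu$. Suppose that some exponent is not a nonnegative integer, and let $\nu$ be the least such exponent. Then $\dot M$ contains the term $-\nu\dot\zeta M^{(\nu)}(z-\zeta)^{\nu-1}$. Since $A$ is polynomial in $z$, no other term of (\ref{lax}) can cancel it. Hence all poles and branch points lie in $C_0\cup\{\infty\}$.

Finite covers of the line with given branch points do not change under an extension of algebraically closed fields of characteristic zero \cite[\S4.6]{Sz}. The extension of $\K_0(z)$ generated by $M$ therefore comes from a finite extension of $C_0(z)$, and lies in $k\K_0$.
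\end{proof}

\subsection{The singlet projector}

Embed the algebraic closure of $\K_0(z)$ in the field of Puiseux series in $1/z$ over $\K_0$, with $d/dt$ acting on the coefficients. The line $\bu=\bp\,s$ and the hyperplane $s=\bq\cdot\bu$ are preserved by (\ref{su}) if and only if
\[
z\bp=\bd+\bm\times\bp-\dot\bp+(\bd\cdot\bp)\bp,\qquad
z\bq=\bd+\bq\times\bm+\dot\bq+(\bd\cdot\bq)\bq .
\]
By recursion, these equations have unique solutions $\bp,\bq=O(1/z)$ in power series in $1/z$. Let $E$ be the projector onto the line along the hyperplane. It is the unique invariant projector of the form $P+O(1/z)$. Hence $\bar E=E^*=E$.

Let $\widehat\K$ be an extension of $\K_0$, with the same constants, in which all linear differential equations can be solved. Consider (\ref{su}) over the Puiseux series with coefficients in $\widehat\K$.

On the hyperplane we have $\dot\bu=\bm\times\bu+\bd(\bq\cdot\bu)$. This equation has a full set of solutions in power series in $1/z$, found order by order. On the line we have $\dot s=(z-\bd\cdot\bp)s$, and multiplication by a power series turns this into $\dot s=zs$. For an integer $j\ne0$, the equation $\dot s=jzs$ has no nonzero solution in Puiseux series, as one sees from the highest power of $z$.

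The Galois group over this larger field is therefore the group of all operators $cE+(1-E)$ with $c\ne0$. By (G2), after extension of scalars, \emph{$\g$ contains the projector $E$ of rank one}.

Decompose $V$ into irreducible $\g$-modules. The projector $E$ preserves each summand, so it is nonzero on exactly one of them, $U$. In particular, $U$ is not isomorphic to any other summand. Put $r=\dim U$. The next lemma is a form of a theorem of Kostant \cite{Kostant}.

\begin{lemma}\label{kos}
The image of $\g$ in $gl(U)$ is the whole of $gl(U)$.
\end{lemma}

\begin{proof}
Write $U=\ell\oplus U'$, where $\ell$ and $U'$ are the image and the kernel of $E$ on $U$. Under $\operatorname{ad}E$, the image of $\g$ splits into a block-diagonal part and two parts $\g_-\subset\operatorname{Hom}(\ell,U')$ and $\g_+\subset\operatorname{Hom}(U',\ell)$. The subspace $\ell+\g_-\ell$ is invariant, so $\g_-=\operatorname{Hom}(\ell,U')$. The same argument in the dual space gives $\g_+=\operatorname{Hom}(U',\ell)$. These two spaces and $E$ generate $gl(U)$.
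\end{proof}

If $r\ge3$, the reductive algebra $\g$ contains $sl(3)$, and (G3) excludes a reduction. It remains to show that $r\le2$ implies that the fields are of type I or II.

\subsection{Recovering the polynomial invariant}

Let $\Pi$ be the projector onto $U$ along the other summands. It is a primitive central idempotent in the algebra of algebraic invariants. It is also the unique idempotent of least rank in this algebra that satisfies $\Pi E=E\Pi=E$.

This characterization is unchanged when the fractional powers of $z$ are multiplied by roots of unity. So $\Pi$ is a Laurent series in $1/z$. It is also unchanged by the two operations of property~1 in sec.~2.2, so $\bar\Pi=\Pi^*=\Pi$.

If $\Pi$ had a leading term $z^\nu B$ with $\nu>0$, then $\Pi\Pi^*=\Pi$ would give $BB^T=0$. This is impossible for a real $B\ne0$. Thus $\Pi$ has no positive powers of $z$.

\emph{The case $r=1$.} Here $E=\Pi$. By Lemma~\ref{descent}, we have a finite sum $E=\sum_j\vartheta_jB_j$, where the $B_j$ have entries in $\K_0(z)$ and the $\vartheta_j\in k$ are linearly independent over $C_0(z)$. The $\vartheta_j$ remain independent over $\K_0(z)$, so each $B_j$ is an invariant.

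Since $E$ and the $B_j$ contain only integer powers of $z$, we may discard the fractional powers in the $\vartheta_j$. Truncating the remaining series at a sufficiently high order gives a rational invariant $P+O(1/z)$. By Lemma~\ref{descent}, multiplication by a monic polynomial in $C_0[z]$ turns it into a polynomial invariant $M=z^nP+\dots$. Averaging over $M\mapsto\bar M$ and $M\mapsto(-1)^nM^*$ makes it admissible. The fields are of type II.

\emph{The case $r=2$.} The group $\Gamma=\operatorname{Gal}(k/C_0(z))=\operatorname{Gal}(\K_1/\K_0(z))$ acts on the algebraic invariants by ring automorphisms. Distinct primitive central idempotents are orthogonal, and $\dim V=4$. So each conjugate of $\Pi$ is $\Pi$ or $1-\Pi$, and $\Gamma$ multiplies $S=2\Pi-1$ by a sign.

Choose a nonzero $\varphi\in k$ on which $\Gamma$ acts by the same sign. Then $\varphi S$ is a rational invariant. By Lemma~\ref{descent}, we can choose $\varphi$ so that $M=\varphi S$ is a polynomial in $z$. Since $S^2=1$, the factor $\varphi=MS$ is a Laurent series.

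Among such $\varphi$, take one of least degree, normalized as $\varphi=z^n+\dots$. It is unique, because the difference of two would have a lower degree. From $\bar S=S^*=S$ it follows that $\bar M=M=(-1)^nM^*$. Also $\operatorname{tr}M=0$ and $M^2=\varphi^2$. The fields are of type I.

In both cases the coefficients $M_k$ are germs at $t_0$ that satisfy a linear system with analytic coefficients, namely (\ref{ode}) and (\ref{top}). They extend to the whole interval, and the algebraic identities persist. This completes the proof of Theorem~\ref{main}. Note that \emph{the $M_k$ obtained here are algebraic over $\K$ whenever $\K$ is stable under conjugation}.

\subsection{The first series does not terminate}\label{distinct}

\begin{proposition}
Construct fields from (\ref{ode}), (\ref{I}) and (\ref{init}), with $g-f$ unbounded. They are not of type II, and they are not of type I$_{n'}$ for any $n'<n$.
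\end{proposition}

\begin{proof}
For type II, $\bd$ is zero or is a part of $M_1$, so it is bounded. Here $d_3=g-f$ is unbounded. Hence the fields are not of type II, and $r\neq1$. By Theorem~\ref{main}(a) and Lemma~\ref{kos}, $r=2$.

Let $M'$ be any invariant of type I, normalized by $M_0'P=P$, and let $M'^2=\Delta'$. Include the coefficients of $M$ and $M'$ in $\K$. Then $(1+M'/\sqrt{\Delta'})/2$ is an algebraic invariant idempotent of rank two that acts as the identity on the image of $E$. So it equals $\Pi$. The same holds for $M$. Hence $M/\sqrt\Delta=M'/\sqrt{\Delta'}$, and $\Delta/\Delta'$ is the square of a rational function. Since $\Delta$ has $2n$ simple roots, $\deg\Delta'\ge2n$.
\end{proof}

In particular, for $n\ge1$ no rotating frame turns these fields into equal, parallel or constant ones.

\section{Time-dependent interaction and polynomial fields}

\subsection{Reductions in a fixed basis}

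Let $\bG$, $\bF$ and $J$ now be continuous functions of time, with $J\not\equiv0$. Consider the following four cases, in which $\be$, $\bn$, $\bG_0$ and $\bF_0$ are constant vectors:
\begin{enumerate}
\item[(i)] $\bG=\bF$;
\item[(ii)] $\bG=g(t)\be$ and $\bF=f(t)\be$;
\item[(iii)] $\bG=J(t)\bG_0$ and $\bF=J(t)\bF_0$;
\item[(iv)] $\bG=f(t)\be+J(t)\bn$ and $\bF=-J(t)\bn$ with $\be\perp\bn$, or the same with $\bG$ and $\bF$ interchanged.
\end{enumerate}
Cases (i)--(iii) are solved in \cite{BBGL}; case (iii) is the time-independent problem after a change of the time variable. Case (iv) is solved by (\ref{R}).

\begin{proposition}\label{lie}
Let $\mathfrak h$ be the real Lie algebra generated by the operators $i\hat H(t)$. If all simple factors of $\mathfrak h$ are $su(2)$, one of the cases (i)--(iv) holds.
\end{proposition}

\begin{proof}
Let $W$ be the real span of the $\hat H(t)$. Let $W_0$ be the subspace of its elements without the exchange term. If $W_0=0$, we have (iii), so assume $W_0\ne0$. We write $H_0$ for an arbitrary element of $W$ with $J=1$; such elements span $W$. We write $H_1$ for a nonzero element of $W_0$. Their fields are $\bG_0,\bF_0$ and $\bG_1,\bF_1$.

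Under $\mathfrak h$, the space $\C^4$ does one of the following: it splits as $2+2$, it is a tensor product $2\otimes2$, it carries spin $3/2$, or it is the sum of spin $1$ and a line.

For the first two possibilities we use $su(4)\cong so(6)$. On $\Lambda^2\C^4$, with its real form $\mathbb R^3\oplus\mathbb R^3$, the operator $-i\hat H$ acts by
\[
L(x,y)=(g\times x+Jy,\ f\times y-Jx),\qquad g=2\bG,\quad f=2\bF .
\]
Indeed, the fields rotate the two summands separately. The exchange term is antisymmetric, commutes with common rotations, and has the eigenvalues $\pm iJ$. Let $L_0$ and $L_1$ correspond to $H_0$ and $H_1$. A splitting $2+2$ gives an invariant plane in $\mathbb R^6$. A tensor product gives an invariant three-dimensional subspace. Scalar products of complex vectors below are bilinear.

\emph{An invariant plane $\Lambda$ that is rotated by some $L_1$.} All of $W$ has a common eigenvector $(x,y)$ in the complexification of $\Lambda$. The equations for $L_0$,
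\[
g_0\times x+y=i\lambda x,\qquad f_0\times y-x=i\lambda y,
\]
show that $x\ne0$ and $y\ne0$. The eigenvalue of $L_1$ is nonzero, so $x\cdot x=y\cdot y=0$. The first equation gives $y\cdot y=-(g_0\cdot x)^2$. Hence $g_0$ is normal to the plane of $\operatorname{Re}x$ and $\operatorname{Im}x$. Then $y$ is proportional to $x$, and the second equation shows that $f_0$ is normal to the same plane. This is case (ii).

\emph{An invariant plane $\Lambda$ that is annihilated by $W_0$.} Suppose first that some $L_1$ has $g_1\neq0$ and $f_1\ne0$. Then $\Lambda$ is spanned by $(g_1,0)$ and $(0,f_1)$. Its invariance under $L_0$ makes $g_1$, $f_1$, $g_0$ and $f_0$ parallel, which is case (ii).

Otherwise we may assume that $f_1=0$ on all of $W_0$. Since $L_0(0,y)=(y,f_0\times y)$, the plane $\Lambda$ does not lie in $0\oplus\mathbb R^3$. So all $g_1$ are parallel to one unit vector $e$, and $\Lambda\subset\mathbb Re\oplus\mathbb R^3$. Then $\Lambda$ contains some $(0,y)\neq0$, and applying $L_0$ gives $y\parallel e$. Thus $\Lambda$ has the orthogonal basis $(0,e)$, $(e,f_0\times e)$. By antisymmetry, the vector
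\[
L_0(e,f_0\times e)=\big((g_0+f_0)\times e,\ (f_0\cdot e)f_0-(1+|f_0|^2)e\big)
\]
is a multiple of $(0,e)$. Therefore $g_0+f_0\parallel e$, and either $f_0\parallel e$ or $f_0\perp e$. These are cases (ii) and (iv).

\emph{An invariant three-dimensional subspace.} Its orthogonal complement is also invariant. Suppose that $f_1=0$; the case $g_1=0$ is symmetric. One of the two subspaces contains all $(x,0)$ with $x\perp g_1$. It also contains their images $(g_0\times x,-x)$, so its dimension is at least four, which is impossible.

So let $g_1$ and $f_1$ be nonzero, with unit directions $e$ and $e'$. Each subspace contains a null vector of $L_1$. These vectors form a basis of the span of $(e,0)$ and $(0,e')$. The antisymmetric form $\xi\cdot L_0\eta$ vanishes on this basis, hence on the span. This gives $e\cdot e'=0$.

Each complexified subspace also contains an eigenvector of $L_1$ with positive frequency. These form a basis of the span of $(x,0)$ and $(0,y)$, where $x\perp e$ and $y\perp e'$ are nonzero isotropic vectors. The same argument gives $x\cdot y=0$. Orthogonal isotropic vectors in $\C^3$ are proportional, so $e\parallel e'$. This is a contradiction.

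\emph{Spin $3/2$ or spin $1$.} Put $\alpha=|\bG_1|$ and $\beta=|\bF_1|$, and assume $\alpha\ge\beta$. The eigenvalues $\pm\alpha\pm\beta$ of $H_1$ include no triple one. On the irreducible subspace they must therefore be distinct and equidistant. This requires $\alpha=2\beta$, or, for spin $1$ only, $\alpha=\beta$. In the eigenbasis of $H_1$ on that subspace, $H_0$ is tridiagonal and has an equidistant diagonal.

Quantize the two spins along $\bG_1$ and $\bF_1$, respectively. The states $\up\up$ and $\dn\dn$ either are the two ends of the multiplet, or one of them spans the invariant line. In both cases $\langle\dn\dn|H_0|\up\up\rangle=0$. This element comes from the exchange term alone, and its modulus is $\sin^2(\gamma/2)$, where $\gamma$ is the angle between $\bG_1$ and $\bF_1$. So both fields point along one unit vector $\be$.

The diagonal elements of $H_0$ on $\up\up$ and $\dn\dn$ now have the sum $1$. Those on $\up\dn$ and $\dn\up$ have the sum $-1$. This excludes spin $3/2$.

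For spin $1$ with $\alpha=2\beta$, the state $\up\up$ or $\dn\dn$ is an eigenvector of every $H_0$. This forces $\bG_0,\bF_0\parallel\be$, which is case (ii).

For spin $1$ with $\alpha=\beta$, the middle diagonal element of the multiplet is $1/2$. Since $\operatorname{tr}H_0=0$, the eigenvalue on the invariant line is $-3/2$. This line lies in the span of $\up\dn$ and $\dn\up$, where the block of $H_0$ is $-\frac12+\sigma_1+\delta\sigma_3$, with $\delta=(\bG_0-\bF_0)\cdot\be$. So $\delta=0$ and the line is the singlet. The singlet is an eigenvector of $H_0$ only if $\bG_0=\bF_0$. This is case (i).
\end{proof}

\subsection{Polynomial fields}

For polynomial data, time-dependent changes of basis and towers of spin equations add nothing to this list.

\begin{theorem}\label{poly}
Let $\bG$, $\bF$ and $J\not\equiv0$ be real polynomials in $t$. The two-spin equation reduces to spin equations over $\C(t)$ if and only if one of the cases (i)--(iv) holds.
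\end{theorem}

\begin{proof}
Sufficiency has been shown. For necessity, let $R_t$ be the evolution operator with $R_0=1$. Let $\mathcal G$ be the Galois group over $\C(t)$ in the basis of its columns. As in sec.~4.1, unitarity implies that $\mathcal G$ is reductive. A reductive linear group is the common stabilizer of the tensors that it fixes \cite[Prop.~3.1]{Deligne}.

Let $v$ be such a tensor. By (G1), $R_tv$ is rational in $t$. It is also entire, so it is a polynomial. Its norm is constant for real $t$, so $R_tv=v$. Hence $R_t\in\mathcal G$ for all $t$, and $-i\hat H=\dot R_tR_t^{-1}$ lies in the Lie algebra of $\mathcal G$.

If the equation reduces, (G3) shows that all simple factors of the compact algebra $\mathfrak h$ are $su(2)$. Proposition~\ref{lie} now applies.
\end{proof}

This covers, in particular, all two-spin Landau--Zener problems with isotropic exchange, in which $\bG$, $\bF$ and $J$ are linear in time.

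\section{Rabi problem for two spins}

\subsection{Rotating fields in antiphase}

Let $J$ and $a\neq0$ be constants, and let
\[
\bG=\Big(a\cos\omega t,\ a\sin\omega t,\ \frac\omega2+f(t)\Big),\qquad
\bF=\Big(-a\cos\omega t,\ -a\sin\omega t,\ \frac\omega2\Big).
\]
The second spin is at resonance, and the first has an arbitrary detuning $f(t)$. The Rabi fields of \cite{BBGL} with unequal amplitudes or phases were restricted to constant detunings.

In the rotating frame these fields become (\ref{cross}), so the evolution operator is
\[
\exp\Big[-\frac{i\omega t}2(\rho_3+\Sigma_3)\Big]R_t ,
\]
with $R_t$ given by (\ref{R}). The operator $\rho_3=\tau_3$ commutes with $Q$ and with the rotation. In the state $\up\up$, quantized along $\be_3$, the mean value of $Q$ is $J/\mu$. Starting from this state, the probability of finding the first spin reversed is therefore
\begin{equation}
p=\frac12\Big(1+\frac J\mu\Big)p_++\frac12\Big(1-\frac J\mu\Big)p_-,\qquad \mu=\sqrt{J^2+4a^2}.\label{prob}
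\end{equation}
Here $p_\pm$ are the one-spin transition probabilities in the fields (\ref{Kpm}).

For constant $f$, Rabi's formula \cite{Rabi} gives
\[
p_\pm=\frac{\epsilon_\pm^2}{\epsilon_\pm^2+f^2}\,\sin^2\Big(t\sqrt{\epsilon_\pm^2+f^2}\Big).
\]
For a linear sweep $f=vt$ from $t=-\infty$ to $t=+\infty$, the Landau--Zener formula \cite{Zener} gives $p_\pm=1-e^{-\pi\epsilon_\pm^2/|v|}$. Hence
\[
p=1-\frac{\mu+J}{2\mu}\exp\Big[-\frac{\pi(\mu-J)^2}{4|v|}\Big]-\frac{\mu-J}{2\mu}\exp\Big[-\frac{\pi(\mu+J)^2}{4|v|}\Big].
\]
This is exact for all $a$, $J$ and $v\neq0$.

\subsection{Fields that are not circularly polarized}

Theorem~\ref{main} also shows that the circular polarization in the Rabi problem is essential. Let $\bG$ and $\bF$ be trigonometric polynomials with a common frequency $\omega$. Let $\bG_N$ and $\bF_N$, with $N\geq1$, be the complex coefficients of their highest harmonic $e^{iN\omega t}$.

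\begin{corollary}
Suppose that $\bG_N\cdot\bG_N$ and $\bF_N\cdot\bF_N$ are nonzero and distinct, and that the fields do not have a common fixed direction. Then, for all but countably many real $J$, the two-spin equation does not reduce to spin equations over $\C(e^{i\omega t})$.
\end{corollary}

\begin{proof}
Suppose that it reduces for uncountably many $J$. By sec.~4.3, there is an invariant $M$ of type I or II whose coefficients are algebraic over $\C(e^{i\omega t})$. They are entire in $t$, so they are Laurent polynomials in $e^{i\omega t/l}$ for some integer $l\geq1$.

Let $B(z)e^{i\nu\omega t}$ be the highest harmonic of $M$, and suppose that $\nu>0$. The traces of the powers of $M$ are constant in time, so $B$ is nilpotent. The highest harmonic of (\ref{lax}) gives $[\Omega_N,B]=0$, where $\Omega_N$ is the highest harmonic of $\Omega$. By hypothesis, the four eigenvalues
\[
-i\big(\pm\sqrt{\bG_N\cdot\bG_N}\pm\sqrt{\bF_N\cdot\bF_N}\big)
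\]
of $\Omega_N$ are distinct. Hence $B=0$, a contradiction. Since the $M_k$ are real, there are no negative harmonics either. Thus $M$ does not depend on time.

For type II, this makes $\bd$ constant, which contradicts $\bG_N\ne\bF_N$. For type I, it gives a fixed splitting $2+2$, so Proposition~\ref{lie} applies for $J\ne0$. The hypotheses exclude each of the cases (i)--(iv).
\end{proof}

For example, let $\bG=\bG_0+\bG_1\cos\omega t$ and $\bF=\bF_0+\bF_1\cos\omega t$, where $|\bG_1|$ and $|\bF_1|$ are nonzero and different. For all but countably many $J$, this problem reduces to one-spin problems if and only if the four vectors are parallel.

\end{document}
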